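# Sharp lower bounds for restricted sumsets of sets far from a progression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang recently proved a sharp lower bound for the number of sums of $h$ distinct elements of a $k$-element set of integers that lies in no $L$-term arithmetic progression. That bound never exceeds $2h(k-h)$. For every $t\ge1$ and all large $k$, we prove a bound for sets that have at least $t$ elements outside every $L$-term progression. It equals Wang's bound when $t=1$, and it reaches $(t+1)h(k-h)-O_t(k)$. It is exact for small and for large $L$, and optimal up to an additive constant for all $L$. For large $k$ we also determine all cases of equality in Wang's theorem and extend the bounds to $\mathbb Z/p\mathbb Z$.

## 1. Introduction

Let $h^\wedge A$ be the set of sums of $h$ distinct elements of $A$. Throughout,
$$k=|A|,\qquad m=k-h.$$

### Known results

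For $A\subset\mathbb Z$, Nathanson [11] proved that $|h^\wedge A|\ge hm+1$, and that for $k\ge5$ and $2\le h\le k-2$ equality holds only for arithmetic progressions. Manna, Mohan and Pandey [10] listed the sets with $|h^\wedge A|\le hm+4$ when $h\ge3$ and $k\ge3h+4$. For $h=2$, the sharp bound in terms of the diameter is the Freiman–Lev conjecture, proved by Wang and Tang [17] after work of Lev [9] and Schoen [14].

The strongest result for $h\ge3$ is due to Wang [16, Theorem 1.8]. If $k\ge9$, $3\le h\le k-3$, $\{0,L\}\subseteq A\subseteq[0,L]$ and $\gcd A=1$, then
$$|h^\wedge A|\ge (h-1)(m-1)+1+\min\{L,hm\}.\tag{1}$$

A progression with one extra point attains (1), so (1) cannot be improved in terms of $h,k,L$ alone. However, it says nothing about sets with $2hm-k+2$ or more sums. We remove this barrier.

### New results

Call $A$ **$(t,L)$-spread** if every arithmetic progression with at most $L$ terms misses at least $t$ elements of $A$. The sets in (1) are $(1,L)$-spread. For $0\le i\le t$ put
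$$h_i=h-t+i,\qquad m_i=m-t+i,\qquad K_i=h_im_i-i+1.$$

**Theorem 1.** For every $t\ge1$ there is $k_0(t)$ with the following property. If $k\ge k_0(t)$, $t+2\le h\le k-t-2$, and $A\subset\mathbb Z$ is $(t,L)$-spread, then
$$|h^\wedge A|\ \ge\ \Psi:=K_0+\sum_{i=1}^t\min\{L,K_i\}.\tag{2}$$

The threshold $k_0(t)$ does not depend on $h$ or $L$. For $t=1$, (2) is (1). Taking $L=K_t$ gives an inverse theorem: if $|h^\wedge A|<K_0+\dots+K_t$, then all but at most $t-1$ elements of $A$ lie in a progression with $hm-t+1$ terms. For example, if $k$ is large, $4\le h\le k-4$ and
$$|h^\wedge A|\le 3hm-3k+4,$$
then all but at most one element of $A$ lie in a progression with $hm-1$ terms.

Proposition 4 shows that (2) is attained for $k-t\le L\le K_1$ and for $L\ge K_t$, and is within $O_t(1)$ of the minimum in between. It also shows that (2) fails for $h=t+1$.

**Theorem 2.** Let $k$ be large in terms of $t$, let $t+2\le h\le k-t-2$, and let $A=\{a_1<\dots<a_k\}\subset\mathbb Z$ satisfy $\gcd(A-A)=1$.

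(a) Suppose that $A$ is $(t,L)$-spread and $k-t\le L<K_1$. Equality holds in (2) if and only if $a_{t+1},\dots,a_{k-t}$ are consecutive integers and $a_{k-t+i}-a_i=L$ for $1\le i\le t$.

(b) Let $t=1$ and $L=a_k-a_1$. Equality holds in (1) if and only if

- $L\le hm$ and $a_2,\dots,a_{k-1}$ are consecutive integers, or
- $L\ge hm$ and some $k-1$ elements of $A$ form an arithmetic progression.

**Theorem 3.** For every $t$ there is $c(t)$ such that Theorem 1, with a suitable $k_0(t)$, holds for $A\subset\mathbb Z/p\mathbb Z$ and every prime $p\ge c(t)hm$.

We do not compute $k_0(t)$, so we do not recover the explicit threshold $k\ge9$ in (1). Our proofs use no result from [16] or [17].

Sections 3 and 4 show that a near-extremal set consists of a set close to an interval together with at most $2t$ further points. Sections 5 and 6 count the contribution of those points exactly.

## 2. Preliminaries and sharpness

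Write $S_j(X)=j^\wedge X$. For a multiset, this means sums of $j$ terms in distinct positions. We write $jX$ for the unrestricted sumset. A **run** is a set of the form $\{a,a+1,\dots,a+u\}$.

For $X=\{x_1\le\dots\le x_n\}$ we use the following notation.

- $\sigma(X)$ is the sum of $X$, and $l(X)=x_n-x_1$.
- $\Lambda(X)+1$ is the number of terms of the shortest progression containing $X$.
- $X^{[r]}=\{x_{r+1},\dots,x_{n-r}\}$.
- The **$r$-pairs** of $X$ are $\{x_i,x_{n-r+i}\}$ for $1\le i\le r$. The **window** of such a pair is $\{x_i,\dots,x_{n-r+i}\}$. It omits $r-1$ terms of $X$.

For $j\le n/2$ we have $l(S_j(X))=\sum_{i<j}l(X^{[i]})$. Consecutive elements of $S_j(X)$ differ by at most $l(X)$. We shall use three further facts.

**(F1)** If $A$ is $(t,L)$-spread, $X\subseteq A\cap\frac1q\mathbb Z$ and $|A\setminus X|<t$, then $q\,l(X)\ge\Lambda(X)\ge L$.

**(F2)** For elements $y<x$ of a set $X$,
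$$|S_j(X)|\ge|S_{j-1}(X\setminus\{x,y\})|+|S_j(X)\bmod (x-y)|.$$
Indeed, no element of $y+S_{j-1}(X\setminus\{x,y\})$ is the largest element of $S_j(X)$ in its class modulo $x-y$. This device appears in [8] and [16, Lemma 2.5].

**(F3)** Suppose that a subset of $\mathbb Q$ is invariant under translation by $1$ and by $D>0$, and contains $\nu$ classes modulo $1$. Comparing densities shows that it contains at least $\nu D$ classes modulo $D$.

Besides Nathanson's theorem, the proofs of Theorems 1 and 2 use two published results.

- **Kneser [7].** If $X_1,\dots,X_j$ are finite nonempty subsets of an abelian group and $H$ is the stabilizer of their sum, then $|X_1+\dots+X_j|\ge\sum_i|X_i+H|-(j-1)|H|$.
- **Freiman [4], Ruzsa [13].** If $X\subset\mathbb Z$ has no nontrivial three-term progression, then $|X+X|/|X|\to\infty$ as $|X|\to\infty$.

**Proposition 4.** Let $k$ be large and $t+2\le h\le k-t-2$. There are $(t,L)$-spread sets with $|h^\wedge A|\le\Psi$ if $k-t\le L\le K_1$ or $L\ge K_t$, and with $|h^\wedge A|\le\Psi+O_t(1)$ if $K_1\le L\le K_t$. For $h=t+1$ and large $L$, (2) is false.

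*Proof.* For coprime $q,x$ with $x>q(k-t-1)$, let
$$A(q,x)=\{qi:0\le i<k-t\}\cup\{x+qi:0\le i<t\}.$$
A subset omitting fewer than $t$ elements contains a pair $\{qi,x+qi\}$ and two elements differing by $q$. So $A(q,x)$ is $(t,x)$-spread.

The sums that use $j$ elements of the second block form a progression $P_j$ of difference $q$ with $\ell_j+1$ terms, where $\ell_j=(h-j)(m-t+j)+j(t-j)$. Expanding gives
$$\sum_{j=0}^t(\ell_j+1)=K_0+\dots+K_t .$$
So $A(1,L)$ works for $L\ge K_t$. It also works for $k-t\le L\le K_1$, because $l(S_h(A(1,L)))+1=K_0+tL$.

Now let $K_s\le L\le K_{s+1}$ with $1\le s<t$. Take $q=s+1$, $r=t-s$, and $x\equiv1\pmod q$ with $L\le x<L+q$. Then $x>qk$. Both endpoints of $P_j$ increase with $j$, and the midpoint increases by $x-qk/2+O_t(1)$ at each step. In each class modulo $q$, count all integers from the first $P_j$ in that class to the last. The total is
$$r\Big(x-\frac{qk}2\Big)+\frac12\sum_{j=0}^s(\ell_j+\ell_{t-j})+O_t(1)=rL+qhm-\frac{q(t+r)k}2+O_t(1)=\Psi+O_t(1).$$

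Finally, if $h=t+1$, the set $[0,k-t-2]\cup[L,L+t]$ is $(t,L)$-spread and has at most $K_0+\dots+K_t-t$ sums. ∎

**Conventions.** Fix $t$. We argue by contradiction along a sequence of examples with $k\to\infty$, passing to subsequences freely. All asymptotic notation refers to this sequence. Since $|S_h(A)|=|S_m(A)|$, we assume $t+2\le h\le m$. We may also assume that **either $h$ is constant or $h\to\infty$**.

Until the end of Section 6, $A$ is $(t,L)$-spread and
$$|S_h(A)|\le\Psi\le(t+1)hk.\tag{3}$$
We allow rational affine changes of variable, so $A\subset\mathbb Q$. Put $w_i=(h-t+i)m$ for $-1\le i\le t$. Then $w_{-1}\gg hk$, and $K_i=w_i+o(hk)$ for $i\ge0$.

## 3. A core and a growth estimate

The first lemma is a form of Lev's argument in [8].

**Lemma 5.** Let $j\ge2$, and let $X_1,\dots,X_j\subset\mathbb Q$ be finite sets containing a set $C$ with $|C|\ge2$. Put $T=X_1+\dots+X_{j-1}$, $D=l(X_j)$ and $U=(T+X_j)\bmod D$. Then $|T+X_j|-|T|\ge|U|$. If $U$ is not invariant under $X_j-X_j$, then also $|T+X_j|-|T|\ge j(|C|-2)$.

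*Proof.* Translate $X_j$ so that $\min X_j=0$, and let bars denote reduction modulo $D$. Since $l(C)\le D$, we have $|\bar X_i|\ge|C|-1$. The set $V=(T+X_j)\setminus T$ contains the largest element of $T+X_j$ in each class of $U$. This gives the first claim.

Let $H$ be the stabilizer of $U$, and suppose $\bar X_j\not\subseteq H$. Then $\bar T+H\ne U$, since otherwise $U+\bar X_j=U$. So some coset $\bar x_1+\dots+\bar x_j+H$, with $x_i\in X_i$, misses $\bar T$.

Let $F_i$ consist of the elements of $X_i$ lying over $\bar x_i+H$. Over this coset, $V$ contains $F_1+\dots+F_j$, which has at least $\sum|F_i|-j+1$ elements. By Kneser's theorem,
$$|V|\ge|U|-|H|+\sum_i|F_i|-j\ge\sum_i\big(|\bar X_i+H|-|H|+|F_i|\big)-j\ge\sum_i|\bar X_i|-j.\qquad∎$$

In particular,
$$|jC|-|(j-1)C|\ge\min\{\Lambda(C),\,j(|C|-2)\}.\tag{4}$$

**Lemma 6.** After an affine change of variable there is $C\subseteq A^{[t+1]}\cap\mathbb Z$, with $|C|=k-o(k)$, such that the following hold.

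(a) If $h$ is constant, then $C-C$ generates $\mathbb Z$, and $S_h(A)$ contains every sum of $h$ elements of $A$ in which only elements of $C$ are repeated.

(b) If $h\to\infty$, then $S_j(C)$ contains a run with $hm-o(hk)$ terms whenever $h-t-1\le j\le h$.

Part (a) follows an idea of Schoen [14]. Part (b) uses the greedy method of Erdős–Heilbronn [3] and Olson [12].

*Proof.* (a) Fix $W\subset A$ with $|W|=h-2$. Then $|S_2(A\setminus W)|\le|S_h(A)|$, so $|A+A|=O(k)$.

Let $X$ be the set of elements of $A$ that are midpoints of fewer than $h$ pairs of distinct elements of $A$. Then $X$ contains at most $h|X|$ nontrivial three-term progressions. Keep each element with probability $\theta=(2h)^{-1/2}$, and delete one element from each surviving progression. This yields a progression-free subset of size at least $\theta|X|/2$. By the Freiman–Ruzsa result, $|X|=o(k)$.

Take $C=A^{[t+1]}\setminus X$ and normalize. In a sum of $h$ elements, two copies of $a\in C$ can be replaced by a pair with sum $2a$ that avoids the other $h-2$ summands. Repeating this removes all repetitions.

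(b) Fix a small $\varepsilon>0$ and put $M=\lceil32(t+1)/\varepsilon\rceil$. Implied constants here may depend on $\varepsilon$.

*Finding a dense subset.* Let $T_0$ consist of $\lceil\varepsilon k\rceil$ elements of $A^{[t+1]}$, and put $C_0=A^{[t+1]}\setminus T_0$. For $i<\varepsilon h$, choose distinct $a,b\in C_i$ maximizing $|T_i+\{a,b\}|$, and set
$$T_{i+1}=T_i+\{a,b\},\qquad C_{i+1}=C_i\setminus\{a,b\},\qquad \Delta_i=|T_{i+1}|-|T_i|\ge1.$$
We always have $|C_i|\ge(1-3\varepsilon)k$. Adding $h-i-1$ fixed elements of $C_i$ translates $T_i$ into $S_h(A)$. Hence $|T_i|\le(t+1)hk$.

Suppose that $\Lambda(C_i)\ge Mk$ for all $i$. The function $f(d)=|(T_i+d)\setminus T_i|$ is subadditive and is at most $\Delta_i$ on $C_i-C_i$. Since $\sum_d|T_i\cap(T_i+d)|=|T_i|^2$, at most $2|T_i|$ values of $d$ satisfy $f(d)\le|T_i|/2$. Therefore
$$|uC_i|\le2|T_i|\qquad\text{for } u=\lfloor|T_i|/(2\Delta_i)\rfloor .$$
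If $u\ge4M$, then (4) gives $uMk/2\le|uC_i|\le2|T_i|\le8u\Delta_i$. If $u<4M$, then $|T_i|<8M\Delta_i$. Thus
$$\Delta_i\ge\min\{Mk/16,\ |T_i|/(8M)\}.$$
Since $|T_0|\ge\varepsilon k$, after $O(1)$ steps every increment is at least $Mk/16$. This contradicts $|T_i|\le(t+1)hk$. So some $C_i$ can be normalized to a set of integers of length at most $Mk$.

While some class modulo some $d\ge2$ contains all but at most $\sqrt k$ elements of this set, discard the exceptions and rescale that class to $\mathbb Z$. Each such step at least halves the length, so there are $O(1)$ steps. We obtain $C\subset\mathbb Z$ with $|C|\ge(1-4\varepsilon)k$ and $l(C)\le Mk$, such that every class modulo every $d\ge2$ misses more than $\sqrt k$ elements of $C$.

*Finding a run.* Take $R\subset C$ with $|R|=\lceil\varepsilon k\rceil$. Let $P$ be the set of integers that are sums of at least $\sqrt k$ two-element subsets of $R$. From
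$$\binom{|R|}2\le\frac{|P||R|}2+(2Mk+1)\sqrt k$$
we get $|P|\gg k$. Hence $D=l(P)\asymp k$. By Kneser's theorem, for some $i=O(1)$ the set $iP\bmod D$ is a coset of a subgroup of index $O(1)$.

Add to $iP$, one at a time, disjoint pairs $\{a,b\}\subset C$ as further summands. If the current sumset does not cover $\mathbb Z/D\mathbb Z$, its stabilizer is $d\mathbb Z/D\mathbb Z$ with $d\ge2$. Choosing $a\not\equiv b\pmod d$ then gains a coset. After $O(1)$ steps we have a set of length $O(k)$ meeting every class modulo $D$. Adding $O(1)$ copies of $\{\min P,\max P\}$ produces a run with at least $Mk$ terms.

Each element of $P$ has $\sqrt k$ disjoint representations. So this run lies in $S_{j_0}(R')$, where $j_0=O(1)$ and $R'$ is $R$ together with the chosen pairs. The set $S_{j-j_0}(C\setminus R')$ has gaps at most $Mk$ and length at least $hm-6\varepsilon hk$. Hence $S_j(C)$ contains a run with at least that many terms. Now let $\varepsilon\to0$ sufficiently slowly. ∎

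Fix this normalization. For $Z\subseteq A$, let $\Gamma(Z)\subset\mathbb Q/\mathbb Z$ be the set of subset sums of $Z$ modulo $1$, including $0$. Call a sequence $z_1,\dots,z_s$ of distinct elements of $A$ **enlarging** if each term strictly enlarges $\Gamma$. Its terms are non-integers, so they lie outside $C$.

**Lemma 7.** Let $Z=(z_1,\dots,z_s)$ be enlarging, with $0\le s\le t+1$, and put $\nu=|\Gamma(Z)|$. For $s\le i\le t$, let $\{y_i,x_i\}$ be disjoint pairs in $A\setminus Z$ with $y_i<\min C$ and $x_i>\max C$. Put $D_i=x_i-y_i$. Then
$$|S_h(A)|\ge(\nu-s-1)w_{-1}+\sum_{i=-1}^{s-1}w_i+\sum_{i=s}^t\min\{\nu D_i,w_i\}-o(hk).$$

*Proof.* First let $h$ be constant. Put
$$T_{s-1}=(h-t-1)C+\sum_{j=1}^s(C\cup\{z_j\}),\qquad T_i=T_{i-1}+(C\cup\{x_i,y_i\})\quad(s\le i\le t).$$
By Lemma 6(a), $T_t\subseteq S_h(A)$.

In a class of $\Gamma(Z)$ represented by $j$ elements of $Z$, the set $T_{s-1}$ contains a translate of $(h-t-1+s-j)C$. This has at least $w_{s-1-j}-o(k)$ elements. For each $j\le s$, at least $j+1$ classes are represented by at most $j$ elements. This gives the first two terms of the bound.

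By Lemma 5, either $|T_i|-|T_{i-1}|\ge w_i-o(k)$, or $T_i\bmod D_i$ is invariant under $\mathbb Z$. In the second case, Lemma 5 and (F3) give $|T_i|-|T_{i-1}|\ge\nu D_i$.

Now let $h\to\infty$, so that every $w_i$ equals $hm+o(hk)$. By Lemma 6(b), $S_{h-t-1+s}(C\cup Z)$ contains a run with $\mu=hm-o(hk)$ terms in each of $\nu$ classes modulo $1$. Adjoin the pairs one at a time, raising the order by one each time. Every resulting sumset contains $\nu$ such runs. Modulo $D_i$, either each run maps injectively, or each covers the image of its whole class. By (F2) and (F3), the pair $\{x_i,y_i\}$ gains at least $\min\{\mu,\nu D_i\}$ sums. ∎

## 4. Rough structure

Call a multiset $X$ of integers **tight** if

- it has $k+O(1)$ terms and $k+O(1)$ distinct values;
- $l(X)\le k+o(hk)$;
- all but $o(h)$ of its terms lie in an interval of length $k+o(k)$.

For constant $h$, the last two conditions both say that $l(X)\le k+o(k)$. Tightness is preserved by deleting $O(1)$ terms, and by adding $O(1)$ integers within $o(hk)$ of $[\min X,\max X]$.

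**Proposition 8.** There are $s\in[0,t]$ and $\xi\in\mathbb Q$, of order at least $s+1$ in $\mathbb Q/\mathbb Z$, such that the following hold with $r=t-s$.

(i) Every non-integer of $A$ is congruent to $\pm\xi$ modulo $1$. There are at least $s$ non-integers in $A$. If there are more than $s$, then $A\subset\frac1{s+1}\mathbb Z$.

(ii) Let $Z$ be any set of $s$ non-integers of $A$. Every $r$-pair of $A\setminus Z$ has difference at least $L/(s+1)$, and $B=(A\setminus Z)^{[r]}$ is a tight set of integers.

*Proof.* **Step 1: maximal enlarging sequences.** An enlarging sequence of length $t+1$ would give $|S_h(A)|\ge\sum_{i=-1}^tw_i-o(hk)>\Psi$, so there is none.

Let $Z$ be any maximal enlarging sequence, of length $s\le t$. Put $\nu=|\Gamma(Z)|\ge s+1$, $r=t-s$ and $B=(A\setminus Z)^{[r]}$. By maximality, every element of $A\setminus Z$ stabilizes $\Gamma(Z)$. So $A\setminus Z\subset\frac1{q}\mathbb Z$ for some $q\le\nu$.

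The window of an $r$-pair of $A\setminus Z$ omits $t-1$ elements of $A$. By (F1), the difference of the pair is at least $L/\nu$. Apply Lemma 7 with these pairs as pairs $s+1,\dots,t$, and with $\{\min B,\max B\}$ as pair $s$. This is allowed because $C\subseteq A^{[t+1]}$. Comparing with (3) gives
$$(\nu-s-1)w_{-1}+\min\{\nu\,l(B),w_s\}\le w_s-w_{-1}+o(hk)=(s+1)m+o(hk).$$
Since $w_{-1}\gg hk$ and $l(B)\ge l(C)\ge k-o(k)$, we conclude that
$$\nu=s+1,\qquad l(B)\le k+o(hk).\tag{5}$$

**Step 2: proof of (i).** By (5), each term of any enlarging sequence adds exactly one class. So for any two non-integers $z,z'\in A$, the set $\{0,z,z',z+z'\}$ meets at most three classes modulo $1$. This forces $z'\equiv\pm z$.

Let all non-integers be congruent to $\pm\xi$, where $\xi$ has order $q$. If there are none, take $\xi=0$. Any $j$ non-integers have exactly $\min\{j+1,q\}$ subset sums modulo $1$. Hence the maximal enlarging sequences are exactly the sequences of $s=\min\{|A\setminus\mathbb Z|,q-1\}$ distinct non-integers. This proves (i) and the first claim of (ii).

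**Step 3: $B\subset\mathbb Z$.** Suppose that $z'\in B\setminus\mathbb Z$. Then $s\ge1$ and $A\subset\frac1{s+1}\mathbb Z$. Form $Z'$ from $Z$ by replacing one element with $z'$.

Let $W$ be the window of an $(r+1)$-pair of $A\setminus Z'$. Then $W\cup\{z'\}$ omits $t-1$ elements of $A$. Also $C\subseteq W$, and by (5) the point $z'$ is within $o(hk)$ of $[\min C,\max C]$. So (F1) gives $(s+1)l(W)\ge L-o(hk)$. Apply Lemma 7 to $Z'$ and these $r+1$ pairs. As $s\ge1$, we get
$$|S_h(A)|\ge\sum_{i=-1}^{s-1}w_i+\sum_{i=s}^t\min\{L,w_i\}-o(hk)\ge\Psi+w_{-1}-o(hk),$$
which contradicts (3).

**Step 4: $B$ is tight.** For constant $h$ this is (5), so let $h\to\infty$. Put $j=h-r$ and $S=S_j(B)$. The set $S_j(B\cup Z)$ contains $S\subset\mathbb Z$, and it contains runs with $hm-o(hk)$ terms in $s$ other classes. Adjoining the $r$-pairs as in Lemma 7 gives
$$\Psi\ge|S|+s\,hm+r\min\{L,hm\}-o(hk).$$
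Thus $|S|\le hm+o(hk)$. By Lemma 6(b), $S$ contains a run $Q$ with $|S\setminus Q|=o(hk)$.

Write $B=\{b_1<\dots<b_n\}$ and $\gamma_i=b_{n+1-i}-b_i-(n+1-2i)$. Then $\gamma_i$ is nonincreasing and $\gamma_{n+1-i}=-\gamma_i$. Choose positive integers $u=o(h)$ and $u'=o(k)$ with $uu'>|S\setminus Q|$. Form $I$ from $\{1,\dots,j\}$ by adding $u'$ to its $u$ largest members.

The sum $\sum_{i\in I}b_i$ is reached from $\min S$ by $uu'$ strictly increasing steps within $S$, so it is at least $\min Q$. Likewise $\sum_{i\in I}b_{n+1-i}\le\max Q$. Subtracting,
$$j(n-j)-2uu'+\sum_{i\in I}\gamma_i\le|Q|,\qquad\text{so}\qquad\sum_{i\in I}\gamma_i\le o(hk).$$

Fix $\varepsilon\in(0,1/4)$ and put $v=\lceil\varepsilon h\rceil$. The first $v$ terms of the last sum are at least $\gamma_v$. At most $u+O(1)$ terms are negative, and each of these is at least $-\gamma_v$. Hence $\gamma_v=o(k)$. Since $\varepsilon$ is arbitrary, this also holds for some $v=o(h)$. So $B$ is tight. ∎

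## 5. Two exact estimates

The sliding-block argument in the next proof is adapted from [16, Lemma 4.4].

**Lemma 9.** Let $X$ be a tight multiset. Let $j=h+O(1)$ and $u=O(1)$, with $0\le u\le j-2$. Let $n$ be the number of distinct values in $X^{[u]}$. Then $S_j(X)$ contains a run with at least
$$(j-u)(n-j+u)+1+\sum_{i<u}l(X^{[i]})$$
terms.

*Proof.* Suppose that $S_{j-1}(X^{[1]})$ contains a run $Q$ with $|Q|\ge l(X)$. Then $Q+\{\min X,\max X\}$ is a run in $S_j(X)$ with $|Q|+l(X)$ terms. Call this *restoring a layer*. We apply it only to runs with at least $2k-O(1)$ terms if $h$ is constant, and with $\gg hk$ terms if $h\to\infty$. Tightness then guarantees $|Q|\ge l(X)$. It therefore suffices to treat the case where $u=0$ and $X$ is a set. We use the identity
$$(j-v)(n-j-v)+\sum_{i<v}(n-1-2i)=j(n-j).\tag{6}$$

*Two summands.* Let $\{0,\ell\}\subseteq Y\subseteq[0,\ell]$ have $g$ holes, that is, $g=\ell+1-|Y|$. Assume $4g<\ell$. Let $g^-$ and $g^+$ count the holes in $[0,2g]$ and in $[\ell-2g,\ell]$, so that $g^-+g^+\le g$.

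If $x\in[0,\ell]\setminus S_2(Y)$, then each pair $\{a,x-a\}$ with $0\le a<x/2$ contains a hole. Hence $x\le2g$, and then $x\le2g^-$. By symmetry,
$$S_2(Y)\supseteq[2g^-+1,\ 2\ell-2g^+-1].\tag{7}$$
This run has at least $2|Y|-3$ terms.

*Constant $h$.* Apply (7) to $X^{[j-2]}$, restore $j-2$ layers, and use (6).

*The case $h\to\infty$.* Put $v=\lfloor j/2\rfloor$ and $Y=X^{[v]}$. By tightness, $Y$ has $g=o(k)$ holes. Let $W$ start as the lowest $j-v-2$ elements of $Y$. Move its largest element up, one place at a time, to the top of $Y$. Then move the next one up, and so on, until $W$ consists of the highest $j-v-2$ elements.

At each stage $Y\setminus W$ has at least $k/4-O(1)$ elements and at most $g+1$ holes. By (7), $S_{j-v}(Y)$ contains every integer within $k/5$ of
$$\sigma(W)+\min(Y\setminus W)+\max(Y\setminus W).$$
This number changes by $O(g+1)=o(k)$ per move, so successive runs overlap. At the first and last stages $Y\setminus W$ has at most $g$ holes. Using (7) at these two stages, we obtain
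$$S_{j-v}(Y)\supseteq[\min S_{j-v}(Y)+2g,\ \max S_{j-v}(Y)-2g].$$
This run has at least $(j-v)(n-j-v)+1-4g$ terms. Now restore $v\ge4$ layers. Since $l(X^{[i]})\ge n-1-2i+g$ for $i<v$, identity (6) finishes the proof. ∎

**Lemma 10.** Let $0\le i\le t$ and $E=Y\sqcup(X_++D)\sqcup(X_--D)$, where $Y,X_\pm\subset\mathbb Z$, $|X_+|+|X_-|=i$ and $|E|=h_i+m_i$.

(a) If $D$ is irrational, then $|S_{h_i}(E)|\ge K_0+\dots+K_i$.

(b) Suppose that $i\ge1$ and that

- $D=N/d$ in lowest terms, with $d=O(1)$ and $N\ge K_i-O(1)$;
- $l(Y)=k+O(1)$;
- all elements of $X_+$ are $\min Y+O(1)$, and all elements of $X_-$ are $\max Y+O(1)$;
- $Y$ meets $X_+\cup X_-$.

Then $|S_{h_i}(E)|\ge K_0+\dots+K_{i-1}+\min\{N,K_i\}$.

*Proof.* For $i=0$, Nathanson's bound gives $K_0$. For $i\ge1$ put
$$\delta=\max\{\max X_+-\min Y,\ \max Y-\min X_-\},$$
omitting a term if its set is empty. Replace $(D,X_+,X_-)$ by $(D+\delta,X_+-\delta,X_-+\delta)$, which leaves $E$ unchanged. Now $\max X_+\le\min Y$ and $\max Y\le\min X_-$, with equality in at least one case.

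So some element of $Y$ and some element of $E\setminus Y$ differ by $D$. Deleting them leaves a set $E'$ of the same shape, with $i-1$ in place of $i$. Let $F$ be the multiset union of $X_+$, $Y$ and $X_-$, and put $n=h_i+m_i$. By (F2),
$$|S_{h_i}(E)|\ge|S_{h_{i-1}}(E')|+|S_{h_i}(F)\bmod D|.\tag{8}$$
When $F$ is listed in increasing order, its terms in places $a$ and $a+1$ can be equal only if $a=|X_+|$ or $a=n-|X_-|$.

(a) Pass from the lowest $h_i$ terms of $F$ to the highest by $h_im_i$ moves of one place each. The move from place $a$ to place $a+1$ occurs at most $\min\{a,n-a\}$ times. So at most $i$ moves fail to increase the sum, and $|S_{h_i}(F)|\ge h_im_i+1-i=K_i$. Distinct integers are distinct modulo $D$, so (8) and induction prove (a).

(b) The multiset $F$ is tight, and $F^{[i]}$ is a set. Also
$$\sum_{j<i}l(F^{[j]})\ge\sum_{j<i}(n-1-2j)-|X_+|-|X_-|=i(n-i)-i.$$
By Lemma 9 with $u=i$, the set $S_{h_i}(F)$ contains a run with $K_0+i(n-i)-i=K_i$ terms. The last hypothesis gives $\delta\ge0$. Hence the gain in (8) is at least $\min\{N+\delta d,K_i\}\ge\min\{N,K_i\}$.

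Now repeat the argument with $E'$, and so on. The second and third hypotheses persist, so every shift is $O(1)$ and the numerator of $D$ stays at least $K_i-O(1)$. This exceeds $K_j$ for $j<i$. The later gains are therefore at least $K_{i-1},\dots,K_1$. ∎

## 6. Proofs of Theorems 1 and 2

Take $s,r,\xi$ from Proposition 8. Put $B_0=A^{[t]}\cap\mathbb Z$, $\alpha=\min B_0$ and $\beta=\max B_0$. Choose $Z$ to consist of $s$ non-integers of $A$ **nearest to** $(\alpha+\beta)/2$, and put $B=(A\setminus Z)^{[r]}$. Then $B_0=A^{[t]}\setminus Z\subseteq B$. So $B_0$ is tight and $|A\setminus B_0|\le3t$.

List the $r$-pairs of $A\setminus Z$ as $\{y_i<x_i\}$, $s<i\le t$, in order of increasing difference $D_i=x_i-y_i$. Then
$$y_i<\alpha,\qquad x_i>\beta,\qquad L/(s+1)\le D_{s+1}\le\dots\le D_t.$$
Put $A_s=B\cup Z$ and $A_i=A_{i-1}\cup\{x_i,y_i\}$. Thus $|A_i|=h_i+m_i$ and $A_t=A$. With $U_i=S_{h_i}(A_i)\bmod D_i$, (F2) gives
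$$|S_{h_i}(A_i)|\ge|S_{h_{i-1}}(A_{i-1})|+|U_i|.\tag{9}$$

Write $Z=(X_++\xi)\sqcup(X_--\xi)$ with $X_\pm\subset\mathbb Z$. The $s+1$ multiples $j\xi$ with $-|X_-|\le j\le|X_+|$ are distinct modulo $1$. So replacing $\xi$ by an irrational number does not change $|S_{h_s}(A_s)|$. By Lemma 10(a),
$$|S_{h_s}(A_s)|\ge K_0+\dots+K_s.\tag{10}$$

The next lemma shows that a small gain in (9) forces a rigid structure.

**Lemma 11.** Let $s<i\le t$ and $D=D_i$. Suppose that $|U_i|<(s+1)D$ and $|U_i|\le h_im_i$. Then $D$ has reduced denominator $s+1$, and $|U_i|\ge K_i-O(1)$. Moreover, $\beta-\alpha=k+O(1)$ and
$$A_i=Y\sqcup(X_++D)\sqcup(X_--D),\qquad Y,X_\pm\subset\mathbb Z,$$
where $B_0\subseteq Y\subseteq[\alpha-O(1),\beta+O(1)]$, the elements of $X_+$ are $\alpha+O(1)$, and the elements of $X_-$ are $\beta+O(1)$.

If $i=1$, then $|U_1|=K_1$, and one of $B\cup\{x_1\}$ and $B\cup\{y_1\}$ is a run.

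*Proof.* **The denominator.** Write $D=N/d$ in lowest terms, so that $\mathbb Z+D\mathbb Z=\frac1d\mathbb Z$. A run with $\mu$ terms occupies $\min\{\mu,N\}$ classes modulo $D$.

Suppose that $\Gamma(Z)$ meets $e$ cosets of $\frac1d\mathbb Z$. Then $ed\ge s+1$, so $eN\ge(s+1)D>|U_i|$. Since $\Gamma(Z)$ consists of consecutive multiples of $\xi$, each of these cosets contains a sum of at most $e-1$ elements of $Z$. Lemma 9, applied to $B$, gives
$$|U_i|\ge e\min\{N,\ (h_i-e+1)m-o(hk)\}.$$
We have $h_i\ge s+3\ge e+2$. If $e\ge2$, then $e(h_i-e+1)-h_i=(e-1)(h_i-e)\gg h$, which contradicts $|U_i|\le h_im_i$. So $e=1$, $d\ge s+1$ and $|U_i|<N$.

If $s=0$, then $A\subset\mathbb Z$. If $s\ge1$, then $D\notin\mathbb Z$, so $x_i$ or $y_i$ is a non-integer, and Proposition 8(i) gives $A\subset\frac1{s+1}\mathbb Z$. In both cases $d=s+1$ and $A\subset\mathbb Z+D\mathbb Z$.

**Folding modulo $D$.** We claim that
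$$\beta-D<a<\alpha+D\qquad\text{for all }a\in A_i.\tag{11}$$
For $s<j\le i$ we have $x_j=y_j+D_j<\alpha+D$, and similarly $y_j>\beta-D$. This proves (11) for $a\notin Z$. If $Z\ne\emptyset$, then one of $x_i,y_i$ is a non-integer, and no element of $Z$ is farther from $(\alpha+\beta)/2$ than it is. So (11) holds on $Z$ too.

For each class modulo $D$ that meets $A_i$, fix an integer representative nearest to $(\alpha+\beta)/2$. Let $\tilde a$ be the representative of $a$, and let $F$ be the multiset $\{\tilde a:a\in A_i\}$. Then $U_i$ is identified with $S_{h_i}(F)\bmod N$. If $a\in B_0$, then $\tilde a=a$. If $a\notin B_0$, then $\tilde a\notin[\alpha,\beta]$. Otherwise (11) would give $|a-\tilde a|<D$, and hence $a=\tilde a\in B_0$.

**$F$ is tight.** Let $a\in A_i\setminus B_0$, and let $\rho$ be the distance from $\tilde a$ to $[\alpha,\beta]$. The points $\alpha,\beta,\tilde a$ cut $\mathbb Z/N\mathbb Z$ into arcs of lengths $\beta-\alpha$, $\rho$ and $\rho'\ge\rho$.

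By Lemma 9, $S_{h_i-1}(B_0\setminus\{\alpha,\beta\})$ contains a run $Q$ with $|Q|\ge(h_i-1)m-o(hk)$. In particular $|Q|\ge\beta-\alpha$. The subset $Q+\{\alpha,\beta,\tilde a\}$ of $U_i$ has
$$\beta-\alpha+\min\{\rho,|Q|\}+\min\{\rho',|Q|\}$$
elements. Since $|U_i|<N$, we must have $\rho'>|Q|$. Hence
$$h_im_i\ge|U_i|\ge h_im-o(hk)+\min\{\rho,|Q|\}.$$
So $\rho=o(hk)$, and $F$ is tight.

**Rigidity.** Apply Lemma 9 to $F$ with $u=\min\{h_i-2,3t\}\ge1$. If $u=3t$, then $F^{[u]}\subseteq B_0$ has no repeated terms. Otherwise $h_i-u=2$, and repeated terms cost only $O(1)$. In both cases $S_{h_i}(F)$ contains a run with at least
$$(h_i-u)(m_i-u)+(u-1)k+l(F)-O(1)=h_im_i+l(F)-k-O(1)$$
terms. Since $|U_i|<N$, this run has at most $|U_i|\le h_im_i$ terms. Also $l(F)\ge\beta-\alpha\ge k-O(1)$. Therefore $|U_i|\ge K_i-O(1)$ and $l(F)=k+O(1)$.

So every $\tilde a$ is within $O(1)$ of $[\alpha,\beta]$. By (11), $a-\tilde a\in\{0,D,-D\}$, with $\tilde a<\alpha$ in the second case and $\tilde a>\beta$ in the third. This is the stated decomposition.

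**The case $i=1$.** Here $s=0$ and $B_0=B$. The multiset $F$ consists of $B$ and two copies of $\tilde y_1\notin[\alpha,\beta]$, so $F^{[1]}$ is a set. Lemma 9 with $u=1$ gives
$$K_1\ge|U_1|\ge K_0+l(F)\ge K_0+|B|=K_1.$$
Hence $|U_1|=K_1$ and $B\cup\{\tilde y_1\}$ is a run. Finally, $\tilde y_1\in\{\alpha-1,\beta+1\}\subseteq[y_1,x_1]$, which forces $\tilde y_1\in\{y_1,x_1\}$. ∎

### Proof of Theorem 1

We show by induction on $i=s,\dots,t$ that
$$|S_{h_i}(A_i)|\ge K_0+\sum_{j=1}^i\min\{L,K_j\}.\tag{12}$$
The case $i=s$ follows from (10). Let $i>s$. If $|U_i|\ge\min\{L,K_i\}$, then (12) follows from (9).

Otherwise Lemma 11 applies, and $L>|U_i|\ge K_i-O(1)$. Since $h_i\ge s+3$, this gives
$$D_j-k\ge L/(s+1)-k\gg hk\qquad(s<j\le i).$$
Put $D=D_i$. Every element of $A_i\setminus Y$ equals $\alpha+D+O(1)$ or $\beta-D+O(1)$, so it lies at distance $\gg hk$ from $[\alpha,\beta]$. We count these elements.

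- No element of $B$ lies outside $Y$, because $B$ is tight.
- All $s$ elements of $Z$ lie outside $Y$, because $Y\subset\mathbb Z$.
- For $s<j\le i$, the points $x_j,y_j$ cannot both lie in $Y$, because $l(Y)=k+O(1)$. They cannot both lie outside $Y$ either, because then $D_j=2D-k+O(1)>D$.

Hence $|X_+|+|X_-|=i$. Exactly one of $x_i,y_i$ lies in $Y$, and they differ by $D$, so $Y$ meets $X_+\cup X_-$. Thus Lemma 10(b) applies with $N=(s+1)D\ge L$, and it gives (12).

At $i=t$, (12) says $|S_h(A)|\ge\Psi$. So there is no sequence of counterexamples with $k\to\infty$. ∎

### Proof of Theorem 2

*Sufficiency.* The sets in (a), and those of the first type in (b), satisfy $l(S_h(A))+1=K_0+tL=\Psi$. If $A$ consists of a progression $P$ and one more point, then $|S_h(A)|\le|S_h(P)|+|S_{h-1}(P)|=2hm-k+2$. In each case Theorem 1 gives equality.

*Necessity.* Take a sequence of equality cases with $k\to\infty$. It satisfies (3). Since $K_i-K_1\gg k$ for $i\ge2$, Lemma 11 implies
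$$|U_i|\ge\min\{(s+1)D_i,K_1\}\qquad(s<i\le t).\tag{13}$$

(a) If $s\ge1$, then (9), (10) and (13) give $|S_h(A)|\ge K_0+sK_1+rL>\Psi$. So $s=0$, and
$$K_0+tL\ge|S_{h_0}(B)|+\sum_{i=1}^t\min\{D_i,K_1\}.$$
Hence every $D_i$ equals $L$, and $|S_{h_0}(B)|=K_0$. By Nathanson's theorem $B$ is a progression. Being tight, it is a run.

When $s=0$, the normalized set $A$ consists of integers and contains two consecutive ones. So the normalization has the form $x\mapsto\pm x+c$, and the conclusion holds for the original set.

(b) By (a), we may assume $L\ge K_1=hm$.

If $s=1$, then $A=B\cup\{z\}$ with $z\notin\mathbb Z$, and $|S_h(A)|=|S_h(B)|+|S_{h-1}(B)|$. Equality forces $B$ to be a progression.

If $s=0$, then $D_1=L$, and (9) and (13) force $|S_{h-1}(B)|=K_0$ and $|U_1|=K_1$. So $B$ is a run, which settles the case $L=hm$. If $L>hm$, the last assertion of Lemma 11 shows that $k-1$ elements of $A$ form a run. ∎

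## 7. Proof of Theorem 3

We use three more published results.

- **Dias da Silva–Hamidoune [2].** For $X\subseteq\mathbb Z/p\mathbb Z$ and $j\le|X|$, we have $|S_j(X)|\ge\min\{p,\,j(|X|-j)+1\}$.
- **Plünnecke's inequality** (see [15, Chapter 6]). If $|X+Y|\le\kappa|X|$, then $|Y+Y|\le\kappa^2|X|$.
- **Green–Ruzsa [6]**, following Freiman [5] and Bilu–Lev–Ruzsa [1]. If $V\subset\mathbb Z/p\mathbb Z$ satisfies $|V+V|=O(|V|)$ and $|V|=o(p)$, then $V$ lies in a progression with $o(p)$ terms.

If Theorem 3 fails, there is a sequence of counterexamples with $k\to\infty$, $h\le m$ and $hk=o(p)$. They satisfy $|S_h(A)|=O(hk)$.

Split $A$ into three nearly equal parts $E_1,E_2,E_3$. Put $j=\lfloor h/2\rfloor$ and $V_i=S_j(A\setminus E_i)$. By the Dias da Silva–Hamidoune theorem, $S_j(E_i)$ and $S_{h-j}(E_i)$ have $\gg hk$ elements. Since $V_i+S_{h-j}(E_i)\subseteq S_h(A)$, Plünnecke's inequality gives $|V_i+V_i|=O(hk)$.

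Next, $S_j(E_3)\subseteq V_1\cap V_2$, so $|S_j(E_3)+(V_1\cup V_2)|=O(hk)$. Plünnecke's inequality then gives $|V_1+V_2|=O(hk)$, and the same holds for the other pairs. So $V=V_1\cup V_2\cup V_3$ has bounded doubling and size $o(p)$. After a dilation, $V$ lies in an arc of length $o(p)$.

The difference of any two elements of $A$ lies in $V-V$. Hence $A$ lifts to a set $\tilde A\subset\mathbb Z$ with $l(\tilde A)=o(p)$. Each set $S_j(\tilde A\setminus\tilde E_i)$ has gaps $o(p)$ and reduces into the arc, so it has length $o(p)$.

Now $l(S_h(\tilde A))$ is the sum of the differences of $h$ disjoint pairs. Each pair avoids some $\tilde E_i$. Any $j$ or fewer disjoint pairs avoiding $\tilde E_i$ have total difference at most $l(S_j(\tilde A\setminus\tilde E_i))$. Since $h\le3j$, we get $l(S_h(\tilde A))=o(p)$.

Therefore $|S_h(A)|=|S_h(\tilde A)|$. The lift $\tilde A$ is $(t,L)$-spread, because an integer progression reduces to a progression modulo $p$. This contradicts Theorem 1. ∎

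## References

1. Y. Bilu, V. F. Lev and I. Z. Ruzsa, *Rectification principles in additive number theory*, Discrete Comput. Geom. 19 (1998), 343–353.
2. J. A. Dias da Silva and Y. O. Hamidoune, *Cyclic spaces for Grassmann derivatives and additive theory*, Bull. London Math. Soc. 26 (1994), 140–146.
3. P. Erdős and H. Heilbronn, *On the addition of residue classes mod p*, Acta Arith. 9 (1964), 149–159.
4. G. A. Freiman, *Foundations of a Structural Theory of Set Addition*, Transl. Math. Monographs 37, Amer. Math. Soc., 1973.
5. G. A. Freiman, ibid., Chapter III, §4.
6. B. Green and I. Z. Ruzsa, *Sets with small sumset and rectification*, Bull. London Math. Soc. 38 (2006), 43–52.
7. M. Kneser, *Abschätzung der asymptotischen Dichte von Summenmengen*, Math. Z. 58 (1953), 459–484.
8. V. F. Lev, *Structure theorem for multiple addition and the Frobenius problem*, J. Number Theory 58 (1996), 79–88; Addendum, J. Number Theory 65 (1997), 96–100.
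9. V. F. Lev, *Restricted set addition in groups, I. The classical setting*, J. London Math. Soc. 62 (2000), 27–40.
10. D. Manna, Mohan and R. K. Pandey, *Extended inverse results for restricted h-fold sumset in integers*, arXiv:2505.07415.
11. M. B. Nathanson, *Inverse theorems for subset sums*, Trans. Amer. Math. Soc. 347 (1995), 1409–1418.
12. J. E. Olson, *Sums of sets of group elements*, Acta Arith. 28 (1975), 147–156.
13. I. Z. Ruzsa, *Arithmetical progressions and the number of sums*, Period. Math. Hungar. 25 (1992), 105–111.
14. T. Schoen, *The cardinality of restricted sumsets*, J. Number Theory 96 (2002), 48–54.
15. T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.
16. Y. Wang, *A sharp lower bound for h-fold restricted sumsets of integers*, arXiv:2610.25073.
17. Y. Wang and M. Tang, *A proof of the Freiman–Lev conjecture*, arXiv:2608.04760.
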